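\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\hofib}{\operatorname{hofib}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\QI}[1]{\textup{(QI$_{#1}$)}}

\begin{document}

\title[Spaces of quasi-invariants as Thom spaces]
{Spaces of quasi-invariants of $SU(2)$\\ as iterated Thom spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berest and Ramadoss showed that the Ganea tower of the map $BT\to BSU(2)$
realizes the algebras of quasi-invariants of the Weyl group $\Z/2\Z$, and that
the resulting spaces are rationally unique. We give a simpler proof of their
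theorem. Over $BSU(2)$, one step of Ganea's construction replaces a space by the
Thom space of a vector bundle of real rank four. The cohomology of the tower can
therefore be read off from the Thom isomorphism, even with integer coefficients.
\end{abstract}

\maketitle

\section{Introduction}

The algebras of quasi-invariants of a finite reflection group $W$, which go back
to Chalykh and Veselov \cite{CV90}, form a decreasing family of subalgebras
between a polynomial ring and its ring of invariants. If $W=\Z/2\Z$ acts on
$\Q[x]$ by $x\mapsto -x$, they are the algebras
\[
Q_m(W)=\Q[x^2,x^{2m+1}]\,,\qquad m\ge 0\,.
\]
This $W$ is the Weyl group of $G=SU(2)$ with respect to its maximal torus $T$.
By the simplest case of Borel's theorem \cite{Bo53}, the two ends of the family,
$\Q[x]$ and $\Q[x^2]$, are the rational cohomology rings of $BT$ and $BG$.

Berest and Ramadoss \cite{BR} asked for a tower of spaces between $BT$ and $BG$
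that realizes the whole family, and they made this precise in five axioms. Their
main result\footnote{Our references are to the version of \cite{BR} that contains
the appendix by Feigin and Feldman. The theorem is cited as Theorem~3.9 in
\cite{BLR26}.} \cite[Theorem~3.10]{BR} says that Ganea's fibre-cofibre
construction \cite{Ga65} yields such a tower
$BT=X_0\to X_1\to\cdots\to BG$, and that $Q_m(W)$ determines the rational
homotopy type of $X_m$.

The purpose of this note is to prove that theorem by a more direct route. The
group $SU(2)$ is the unit sphere of its standard representation. Hence the
homotopy fibre of any map $X\to BSU(2)$ is the sphere bundle of a vector bundle
\emph{over $X$}, and the cofibre that Ganea forms next is the Thom space of this
bundle. Thus $X_{m+1}$ is a Thom space over $X_m$, with Euler class $x^2$, and the
Thom isomorphism gives
\begin{equation}\label{intro}
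H^*(X_{m+1},\Z)\,\cong\,\Z\,\oplus\,x^2\,H^*(X_m,\Z)\,.
\end{equation}
Starting from $\Z[x]$, this recursion produces the rings $\Z[x^2,x^{2m+1}]$, which
proves two of the axioms. The other three then take a few lines each.

\medskip
\noindent{\bf The original proof.}
In \cite{BR}, the space $X_m$ is studied as a fibration over $BG$. Ganea's theorem
identifies the fibre with an iterated join, and the holonomy action is identified
with a diagonal action of $G$. The axiom on homotopy $W$-orbits is derived from
the rational acyclicity of $G/N_G(T)$ by a Mayer--Vietoris induction and a Serre
spectral sequence. (This part also applies to groups of higher rank, which we do
not treat.) The ring $H^*(X_m,\Q)$ is found from a second spectral sequence, the
Leray--Hirsch theorem and a cofibre sequence. We replace all these steps by the
Thom isomorphism, the transfer for a double cover and Whitehead's theorem; the
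homotopy type of the fibre is never needed. Uniqueness is deduced in \cite{BR}
from Sullivan's result on intrinsic formality \cite{Su77}. We prove it directly,
by carrying out the standard argument for that result with Eilenberg--MacLane
spaces in place of differential graded algebras.

\medskip
\noindent{\bf Related work.}
The rational form of the recursion \eqref{intro} is due to Berest and Ramadoss.
They obtain it from the Eilenberg--Moore spectral sequence in their treatment of
fake Lie groups \cite[Theorem~4.7]{BR}, and that induction is the closest
precedent for ours. They also compute $H^*(X_m,\Q)$ from the $T$-equivariant
cohomology of the joins \cite[Section~3.5]{BR}. The construction was generalized
by Liu \cite{Liu23} and by Berest, Liu and Ramadoss \cite{BLR25,BLR26}. In
particular, \cite{BLR26} studies iterated joins with bundles of odd spheres and,
using rational models, describes their cohomology in terms of Euler classes.
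Feigin and Feldman \cite[Appendix~A]{BR} realize each $Q_m(W)$ by a different
sphere bundle, but without the maps that form a tower. The description of a Thom
space as the mapping cone of a sphere bundle is classical. Our contribution is
only to apply it to each step of the tower and to deduce all the axioms from it.

\subsection*{Contents of the paper}
Section~\ref{S2} fixes notation and lists the axioms. In Section~\ref{S3} we state
the textbook results that we use, describe the fibre-cofibre construction by Thom
spaces (Lemma~\ref{key}), and prove the theorem (Theorem~\ref{main}). No result of
\cite{BR} or its sequels is used in the proofs.

\section{Realization problem}\label{S2}

Throughout, $G=SU(2)$, $T\subset G$ is the diagonal torus, and
$W=N_G(T)/T=\{1,s\}$. The coefficient ring $k$ is either $\Z$ or $\Q$.

\subsection{Quasi-invariants in rank one}
Grade $k[x]$ by $|x|=2$, and let $s(x)=-x$. A polynomial $f$ is
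\emph{quasi-invariant of multiplicity $m$} if $x^{2m}$ divides $f-s(f)$. These
polynomials form the subring $Q_m^k=k[x^2,x^{2m+1}]$, which is spanned by the
monomials $x^n$ with $n$ even or $n>2m$. Thus $Q_m^{\Q}=Q_m(W)$. Comparing
monomials, we see that
\begin{equation}\label{rec}
Q_0^k=k[x]\,,\qquad Q_{m+1}^k=k\oplus x^2Q_m^k\,,\qquad (Q_m^k)^W=k[x^2]\,.
\end{equation}
Since $Q_m^k$ is free over $k[x^2]$ on $1$ and $x^{2m+1}$, we also have
\begin{equation}\label{pres}
\Q[a,b]/(b^2-a^{2m+1})\xrightarrow{\ \sim\ }Q_m(W)\,,\qquad
a\mapsto x^2,\quad b\mapsto x^{2m+1}.
\end{equation}

\subsection{Classifying spaces}
Regard $G$ as the group of unit quaternions, acting on the right on the
contractible sphere $E=\bS^\infty\subset\mathbb{H}^\infty$. Then
$BT=E/T=\mathbb{CP}^\infty$ and $BG=E/G=\mathbb{HP}^\infty$. The group $W$ acts on
$BT$, and the projection $p:BT\to BG$ is $W$-invariant. We have $H^*(BT,k)=k[x]$
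with the above action of $W$, where $x=c_1(\lambda)$ and $\lambda$ is the universal
line bundle.

Let $L=E\times_G\CC^2$ be the universal vector bundle on $BG$. Since $G$ acts
simply transitively on the unit sphere of $\CC^2$, the unit sphere bundle of $L$ is
\begin{equation}\label{SL}
S(L)=E\,.
\end{equation}
We have $p^*L=\lambda\oplus\lambda^{-1}$, so $p^*c_2(L)=-x^2$. Give $L$ the
orientation opposite to the complex one. Its Euler class $u=-c_2(L)$ then satisfies
\begin{equation}\label{borel}
H^*(BG,k)=k[u]\,,\qquad p^*(u)=x^2 .
\end{equation}

\subsection{The axioms}\label{axioms}
In rank one, the problem of \cite[Section~2.4]{BR} asks for a tower
\[
BT=X_0\xrightarrow{\ \pi_0\ }X_1\xrightarrow{\ \pi_1\ }X_2\longrightarrow\cdots
\]
and maps $p_m:X_m\to BG$ with the following properties. We write
$\pi_{m,m'}:X_m\to X_{m'}$ for the composite maps, and $X_{hW}=EW\times_WX$.
\begin{enumerate}
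\item[\QI1] The $X_m$ are CW complexes with $W$-action, and $\pi_m$, $p_m$ are
equivariant, the action on $BG$ being trivial. Moreover, $p_0=p$ and
$p_{m+1}\pi_m\simeq p_m$.
\item[\QI2] The induced map $\hocolim_m X_m\to BG$ is a weak equivalence.
\item[\QI3] There are factorizations
$X_m\xrightarrow{i_m}(X_m)_{hW}\xrightarrow{\bar p_m}BG$ of the maps $p_m$, natural
in $m$, where $i_m$ is the fibre inclusion and $\bar p_m$ is an isomorphism on
rational cohomology.
\item[\QI4] All $\pi_{m,m'}$ and $p_m$ are injective on rational cohomology.
\item[\QI5] The map $\pi_{0,m}^*$ identifies $H^*(X_m,\Q)$ with
$Q_m(W)\subseteq\Q[x]$, and hence its complexification with the complex
quasi-invariants.
\end{enumerate}

\section{Spaces of quasi-invariants}\label{S3}

\subsection{Thom spaces and other classical tools}
Let $\xi$ be an oriented Euclidean vector bundle of rank $d>0$ on a CW complex $X$,
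with disc bundle $D(\xi)$, sphere bundle $S(\xi)$ and Euler class $e(\xi)$. Let
$\Th(\xi)=D(\xi)/S(\xi)$ be its Thom space and $z:X\to\Th(\xi)$ the zero section.
To verify the axioms we use four facts.
\begin{enumerate}
\item[(F1)] $\Th(\xi)$ is a CW complex with one $0$-cell and with one $(n+d)$-cell
for each $n$-cell of $X$ \cite[Lemma~18.1]{MS74}.
\item[(F2)] (Thom isomorphism.) For all $n\in\Z$ there are isomorphisms
$\Phi:H^n(X,k)\to\tilde H^{n+d}(\Th(\xi),k)$ with $z^*\Phi(c)=c\cdot e(\xi)$
\cite[\S\S9--10]{MS74}.
\item[(F3)] (Transfer.) For a $W$-space $X$, the fibre inclusion induces
$H^*(X_{hW},\Q)\cong H^*(X,\Q)^W$. This is \cite[Proposition~3G.1]{Ha02} for the
double cover $EW\times X\to X_{hW}$.
\item[(F4)] (Whitehead.) If a map of simply connected spaces is bijective on
integral homology in degrees $\le n$, then it is bijective on homotopy groups in
degrees $<n$ \cite[\S7.5]{Sp66}.
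\end{enumerate}
Two more facts are needed only for uniqueness.
\begin{enumerate}
\item[(F5)] For $n\ge2$, $H^*(K(\Q,n),\Q)$ is the free graded commutative algebra
on the fundamental class \cite[\S15]{FHT01}.
\item[(F6)] (Gysin sequence.) Let $q:Z\to K$ be a fibration over a simply connected
base whose fibre has the $k$-cohomology of $\bS^{d-1}$, $d\ge2$. Then, for some
$e\in H^d(K,k)$, there is a long exact sequence with coefficients in $k$
\cite[\S9.5]{Sp66}
\[
\cdots\to H^{n-d}(K)\xrightarrow{\,\cdot e\,}H^n(K)\xrightarrow{\,q^*}H^n(Z)
\to H^{n-d+1}(K)\xrightarrow{\,\cdot e\,}\cdots
\]
\end{enumerate}

\subsection{The fibre-cofibre construction}
Let $P\to BG$, $\omega\mapsto\omega(1)$, be the fibration of paths that start at
the basepoint. The homotopy fibre of a map $f:X\to BG$ is
$\hofib(f)=X\times_{BG}P$. Ganea's construction forms the mapping cone of the
projection $\hofib(f)\to X$:
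\[
\Gamma X=X\cup C(\hofib(f))\,.
\]
Here $(y,\omega,1)$ is glued to $y\in X$, and the points $(y,\omega,0)$ form the
vertex.\footnote{We use unreduced cones because $W$ has no fixed point in $BT$. For
well-pointed spaces, passing to the reduced cone is a homotopy equivalence that
commutes with the maps to $BG$.} The \emph{whisker map} $\Gamma X\to BG$ extends
$f$ by $(y,\omega,t)\mapsto\omega(t)$. Thus $\Gamma$ is a functor from spaces over
$BG$ to spaces over $BG$. It preserves weak equivalences, since homotopy fibres and
mapping cones do. The \emph{Ganea tower} of $p$ is the sequence of inclusions
\[
BT\to\Gamma BT\to\Gamma^2BT\to\cdots
\]
together with the whisker maps.

\begin{lemma}\label{key}
Let $X$ be a connected CW complex with a map $f:X\to BG$. There is a weak
equivalence $\theta:\Th(f^*L)\to\Gamma X$, natural for maps over $BG$, such that
$\theta z$ is the inclusion of $X$.
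\end{lemma}

\begin{proof}
Fix, once and for all, a contraction of $E$ to a point above the basepoint of $BG$.
The track of a point $v\in E$, run backwards, projects to a path $\omega_v$ from
the basepoint to the image of $v$. This defines a map $E\to P$,
$v\mapsto\omega_v$, of fibrations over $BG$. Both total spaces are contractible, so
the map is a weak equivalence on fibres. By \eqref{SL}, its pullback along $f$ is
therefore a weak equivalence over $X$:
\[
S(f^*L)=X\times_{BG}E\ \longrightarrow\ X\times_{BG}P=\hofib(f)\,.
\]
Let $\theta$ be the induced weak equivalence between the mapping cones of the two
projections to $X$. The second cone is $\Gamma X$. The first is $\Th(f^*L)$,
because the mapping cylinder of $S(f^*L)\to X$ is $D(f^*L)$, with $X$ embedded as
the zero section.
\end{proof}

\subsection{Spaces of quasi-invariants of $SU(2)$}
Starting with $X_0=BT$ and $p_0=p$, we set
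\begin{equation}\label{tower}
X_{m+1}:=\Th(p_m^*L)\,,\qquad \pi_m:=z:\ X_m\to X_{m+1}\,,
\end{equation}
and we let $p_{m+1}$ be the composite of $\theta:X_{m+1}\to\Gamma X_m$ with the
whisker map. Explicitly, if $y\in X_m$, $v\in E$ is a unit vector above $p_m(y)$,
and $0\le t\le1$, then
\begin{equation}\label{whisker}
p_{m+1}(y,tv)=\omega_v(1-t)\,.
\end{equation}
Put $\theta_0=\mathrm{id}$ and $\theta_{m+1}=\Gamma(\theta_m)\circ\theta$. By (F1)
and Lemma~\ref{key}, the maps $\theta_m:X_m\to\Gamma^mBT$ are weak equivalences over
$BG$ that commute strictly with the maps of the two towers. So \eqref{tower} is a
CW model of the Ganea tower, including its whisker maps.

By a \emph{rational equivalence} we mean a map that induces an isomorphism on
rational cohomology, or equivalently on rational homology. For simply connected or
nilpotent spaces this is the usual notion of rational homotopy equivalence.

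\begin{theorem}[Berest--Ramadoss]\label{main}
Let $G=SU(2)$.

$(1)$ The Ganea tower \eqref{tower} of $p:BT\to BG$ satisfies \QI1--\QI5. In fact,
for $k=\Z$ as well as $k=\Q$, the maps $\pi_{0,m}^*$ give isomorphisms of graded
rings
\begin{equation}\label{iso}
H^*(X_m,k)\xrightarrow{\ \sim\ }Q_m^k\subseteq k[x]\,.
\end{equation}

$(2)$ Up to rational equivalence, $X_m$ is the only space that realizes $Q_m(W)$.
More precisely, there is a simply connected rational space $Z_m$ such that every CW
complex $Y$ with $H^*(Y,\Q)\cong Q_m(W)$ as graded algebras admits rational
equivalences $Y\to Z_m\leftarrow X_m$.
\end{theorem}

\begin{proof}
$(1)$ \emph{Axioms \QI4 and \QI5.} We prove \eqref{iso} by induction, the case
$m=0$ being clear. Since $p_{m+1}\pi_m=p_m$ for all $m$, we have $p_m\pi_{0,m}=p$.
By \eqref{borel}, the isomorphism \eqref{iso} therefore takes the Euler class
$e(p_m^*L)=p_m^*(u)$ to $x^2$. By (F2), the composite
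\[
Q_m^k\cong H^*(X_m,k)\xrightarrow[\sim]{\ \Phi\ }\tilde H^{*+4}(X_{m+1},k)
\xrightarrow{\ \pi_m^*\ }H^{*+4}(X_m,k)\cong Q_m^k
\]
is multiplication by $x^2$, which is injective. Adding the constants, we find that
the ring homomorphism $\pi_m^*$ is injective with image
$k\oplus x^2Q_m^k=Q_{m+1}^k$. This completes the induction.

Under \eqref{iso}, the maps $\pi_{m,m'}^*$ and $p_m^*$ become the inclusions
$Q_{m'}^k\subseteq Q_m^k$ and $k[x^2]\subset Q_m^k$. This gives both axioms.

\smallskip
\emph{Axiom \QI1.} The $X_m$ are CW complexes by (F1). Suppose that $W$ acts on
$X_m$ and that $p_m$ is invariant, as is the case for $m=0$. Then $W$ acts on
$p_m^*L=X_m\times_{BG}L$ through the first factor, and hence on $X_{m+1}$. The zero
section is equivariant, and $p_{m+1}$ is invariant by \eqref{whisker}.

\smallskip
\emph{Axiom \QI2.} By (F1) and induction, $X_m$ is connected and has only
even-dimensional cells, finitely many in each dimension. The same holds for $BG$.
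So both spaces are simply connected, and their integral homology is dual to their
integral cohomology. The inclusion $\Z[x^2]\subset Q_m^{\Z}$ is bijective in degrees
$\le 4m+1$. Hence $p_m$ is bijective on homology in these degrees and, by (F4), on
homotopy groups in degrees $\le4m$. The homotopy groups of the telescope
$\hocolim_mX_m$ are the direct limits of those of the $X_m$, so the axiom follows.

\smallskip
\emph{Axiom \QI3.} As $p_m$ is invariant, the formula $\bar p_m[w,y]=p_m(y)$ defines
a map $EW\times_WX_m\to BG$. It is natural in $m$, and $\bar p_mi_m=p_m$. The
isomorphism \eqref{iso} is $W$-equivariant because $\pi_{0,m}$ is. So by (F3),
$i_m^*$ is an isomorphism onto $Q_m(W)^W=\Q[x^2]$. We have seen that
$p_m^*=i_m^*\bar p_m^*$ is an isomorphism onto the same subring. Hence $\bar p_m^*$
is an isomorphism.

\medskip
$(2)$ All cohomology is now rational. Let $K=K(\Q,4)\times K(\Q,4m+2)$, so that
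$H^*(K)=\Q[a,b]$ by (F5). The class $r=b^2-a^{2m+1}$ has degree $d=8m+4$. Let
$q:Z_m\to K$ be the homotopy fibre of a map $\rho:K\to K(\Q,d)$ that represents $r$.
The space $Z_m$ is simply connected, and its homotopy groups are $\Q$-vector spaces.

The fibre of $q$ is a $K(\Q,d-1)$, which has the cohomology of $\bS^{d-1}$ by (F5).
Consider the Gysin sequence (F6). Since $q^*r=0$ and $r\ne0$, exactness at $H^d(K)$
shows that $e$ is a nonzero scalar multiple of $r$. Multiplication by $e$ is
therefore injective, and $q^*$ induces an isomorphism
\[
\Q[a,b]/(r)\,\cong\,H^*(Z_m)\,.
\]

Now identify $H^*(Y)$ with $Q_m(W)$. The classes $x^2$ and $x^{2m+1}$ define a map
$g:Y\to K$ with $g^*r=0$. Thus $\rho g$ is null-homotopic, and $g$ lifts to a map
$Y\to Z_m$. On cohomology this lift sends $a$ to $x^2$ and $b$ to $x^{2m+1}$, so it
induces the isomorphism \eqref{pres}. By part $(1)$, the same argument applies to
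$X_m$. For spaces that are not CW complexes, one first takes a CW approximation.
\end{proof}

\begin{remark}
The model of the tower used in \cite{BR} is $E\times_G(G/T*G*\cdots*G)$, with $W$
acting on the factor $G/T$. It is related to \eqref{tower} as follows. Let $F$ be a
finite $G$-CW complex and $f:X=E\times_GF\to BG$ the projection. Then
$E\times_G(F*G)$ is the double mapping cylinder of $X\leftarrow S(f^*L)\to E$.
Collapsing the contractible end $E$ gives a homotopy equivalence onto $\Th(f^*L)$
under $X$, natural in $F$. Our proofs of \QI3--\QI5 therefore apply equally to that
model and its $W$-action.
\end{remark}

\begin{remark}
The equivalence $\hofib(p_m)\simeq\bS^{4m+2}$, on which the computation in \cite{BR}
is based, is a consequence of \eqref{iso}. Indeed, $\hofib(p_m)\simeq S(p_m^*L)$ is an
$\bS^3$-bundle over $X_m$, so it is simply connected and of finite type. By the Gysin
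sequence, its integral cohomology is $Q_m^{\Z}/x^2Q_m^{\Z}=\Z\oplus\Z\,x^{2m+1}$. It is
thus a simply connected homology $(4m+2)$-sphere, and hence a homotopy sphere.
\end{remark}

\end{document}
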